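# A short proof of the Poincaré–Birkhoff–Witt theorem for down-up algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Benkart and Roby proved that the monomials $u^i(du)^jd^k$ form a basis of every down-up algebra $A(\alpha,\beta,\gamma)$. Their proof rests on Bergman's Diamond Lemma. We give a self-contained proof of under a page, in which linear independence follows by applying a supposed relation to a single vector. The proof covers all parameters, including $\beta=0$, without case distinctions. It also shows in a few lines that the degree-zero subalgebra is commutative.

## 1. Introduction

Let $K$ be a commutative ring and let $\alpha,\beta,\gamma\in K$. The *down-up algebra* $A_K=A_K(\alpha,\beta,\gamma)$ is the unital associative $K$-algebra with generators $d,u$ and relations

$$
d^2u=\alpha\,dud+\beta\,ud^2+\gamma\,d,\qquad
du^2=\alpha\,udu+\beta\,u^2d+\gamma\,u. \tag{1}
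$$

Benkart and Roby introduced these algebras for $K=\mathbb C$. Their main structure theorem [BR, Theorem 3.1] is the case $K=\mathbb C$ of the following statement.

**Theorem.** *For all $\alpha,\beta,\gamma\in K$, the monomials*

$$u^i(du)^jd^k\qquad(i,j,k\ge 0)$$

*form a $K$-basis of $A_K(\alpha,\beta,\gamma)$.*

### Known proofs

It is easy to see that the monomials span. The content of the theorem is their independence, which has been approached in the following ways.

* **The Diamond Lemma.** Benkart and Roby order the words in $d,u$, determine the overlaps between the leading words of the relations, resolve the one overlap $d^2u^2$, and invoke the Diamond Lemma [Be]. Tang [T, Theorem 1.1] follows the same route over a polynomial base ring. This is the simplest earlier proof of the full theorem that I know.

* **A third generator.** Cassidy and Shelton [CS, Theorem 2.1] give a basis $u^ih^jd^k$ for generalized down-up algebras. This is again a Gröbner basis argument; see [TY, §2]. To deduce the theorem over $\mathbb C$, one must also factor $t^2-\alpha t-\beta$, change the presentation, and pass from powers of $h$ to powers of $du$.

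* **A skew Laurent ring.** Kirkman, Musson and Passman [KMP] embed the algebra in a skew Laurent extension of a polynomial ring in two variables; see also [T, §2]. This gives a different basis, and it requires $\beta\neq0$. For $\beta=0$ the algebra has zero divisors, so no such embedding exists.

### What is new

The new contribution is the proof. The statement over a general ring $K$ also follows from the Diamond Lemma.

The key observation is that the Verma module, the most elementary representation of a down-up algebra, already proves the theorem. This is hidden if one fixes complex parameters, because a basis monomial can then act as zero on every Verma module (Remark 1). The obstruction disappears when the parameters are indeterminates, and that one case implies all the others.

The ingredients have known sources. The formulas in Step 3 below are those of [BR, Proposition 2.2]. The evaluation in Step 4 is the classical argument that the operators $x^i\partial^k$ are independent in characteristic zero. Benkart and Roby use it, after their basis theorem and under a restriction on the parameters, to study annihilators [BR, Theorem 3.3]. Proving freeness at generic parameters and then specializing is a standard device for Hecke algebras, as in [AK]. A generic Verma module is used to prove a different basis theorem in [BCK].

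To my knowledge, these ideas have not previously been combined to prove the theorem above. No result from any of these papers is assumed in what follows.

## 2. Proof of the theorem

**Step 1. We may take the parameters to be indeterminates.** Let $R=\mathbb Z[\alpha,\beta,\gamma]$ be a polynomial ring, and map it to $K$ by sending the indeterminates to the given parameters. Then $A_K=K\otimes_RA_R$, since the two $K$-algebras have the same presentation. Extension of scalars takes a basis to a basis. It therefore suffices to treat $A_R$.

**Step 2. The monomials span.** An *inversion* of a word is a pair consisting of a letter $d$ and a letter $u$ somewhere to its right. In each relation (1), every word on the right arises from the word on the left by swaps $du\to ud$ or by deleting $du$. These moves lower the number of inversions of any word in which they are made. By induction, $A_R$ is spanned by the words containing neither $ddu$ nor $duu$ as consecutive letters.

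Every word can be written as

$$u^i\,(d^{a_1}u^{b_1})\cdots(d^{a_j}u^{b_j})\,d^k\qquad(i,j,k\ge0,\ \ a_m,b_m\ge1).$$

If it contains neither $ddu$ nor $duu$, then all $a_m=b_m=1$, and the word is $u^i(du)^jd^k$.

**Step 3. A module.** Let $\lambda$ be a further indeterminate, and define $\lambda_n\in R[\lambda]$ by

$$\lambda_{-1}=0,\qquad\lambda_0=\lambda,\qquad\lambda_{n+1}=\alpha\lambda_n+\beta\lambda_{n-1}+\gamma\quad(n\ge0).$$

For $n\ge0$ the polynomial $\lambda_n$ is nonzero, because setting $\alpha=1$ and $\beta=\gamma=0$ turns it into $\lambda$.

Let $V$ be the free $R[\lambda]$-module with basis $v_0,v_1,v_2,\dots$. Define $R[\lambda]$-linear operators on $V$ by

$$uv_n=v_{n+1},\qquad dv_{n+1}=\lambda_nv_n,\qquad dv_0=0.$$

The operators $du$ and $ud$ multiply $v_n$ by $\lambda_n$ and $\lambda_{n-1}$ respectively. Hence $z=\alpha\,du+\beta\,ud+\gamma$ multiplies $v_n$ by $\lambda_{n+1}$. In terms of $z$, the relations (1) read

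$$d\,(du)=z\,d,\qquad(du)\,u=u\,z.$$

Both sides of the first relation kill $v_0$ and send $v_{n+1}$ to $\lambda_n\lambda_{n+1}v_n$. Both sides of the second send $v_n$ to $\lambda_{n+1}v_{n+1}$. So $V$ is an $A_R$-module.

**Step 4. The monomials are independent.** Let $x=\sum c_{ijk}\,u^i(du)^jd^k$ be a finite sum with coefficients $c_{ijk}\in R$, not all zero. Let $\ell$ be the least value of $k$ that occurs with a nonzero coefficient. We have $d^kv_\ell=0$ for $k>\ell$, and $d^\ell v_\ell=\lambda_0\cdots\lambda_{\ell-1}v_0$, where an empty product is $1$. Therefore

$$x\,v_\ell=\lambda_0\cdots\lambda_{\ell-1}\sum_{i,j}c_{ij\ell}\,\lambda^jv_i. \tag{2}$$

The sum is nonzero, since the vectors $\lambda^jv_i$ form an $R$-basis of $V$. The factors in front are nonzero elements of the integral domain $R[\lambda]$, over which $V$ is free. So $xv_\ell\ne0$, and hence $x\ne0$ in $A_R$. $\qquad\blacksquare$

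## 3. A consequence of the proof

Steps 2 and 4 show that every nonzero element of $A_R$ acts nontrivially on $V$. This gives more than the basis.

**Corollary 1.** *The $A_R$-module $V$ is faithful. Consequently, any identity in $d,u$ with coefficients in $R$ that holds on $V$ also holds, after substituting the parameters, in every down-up algebra.*

For example, grade $A_K$ by $\deg u=1$ and $\deg d=-1$. The degree-zero part is spanned by the words with equally many letters $d$ and $u$. Benkart and Roby prove the next result by two successive inductions on the exponents of the monomials [BR, Proposition 3.5].

**Corollary 2.** *The degree-zero part of every down-up algebra is commutative.*

*Proof.* A word of degree zero sends each $v_n$ to an $R[\lambda]$-multiple of itself. Diagonal operators over a commutative ring commute. By Corollary 1, any two such words commute in $A_K$. $\blacksquare$

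The same diagonal argument is used for the Weyl algebra in [GRWY, Lemma 3.9].

## 4. Remarks

These remarks are not needed for the proof.

**Remark 1 (why the parameters are made generic).** For $(\alpha,\beta,\gamma)=(0,1,0)$, the sequence $\lambda_0,\lambda_1,\dots$ becomes $\lambda,0,\lambda,0,\dots$. The basis monomial $d^2$ then acts as zero on the specialized module, whatever the value of $\lambda$. So faithfulness does not survive specialization. The proof specializes only the basis of $A_R$, and never the module $V$.

**Remark 2 (Step 1 without tensor products).** Step 1 needs no flatness assumption, as one can also see directly. Write left multiplication by $d$ and by $u$ on $A_R$ as matrices in the basis $e_{ijk}=u^i(du)^jd^k$. They have entries in $R$, with finitely many nonzero entries in each column. They satisfy (1), and the matrix product $u^i(du)^jd^k$ sends $e_{000}$ to $e_{ijk}$. These are polynomial identities in $\alpha,\beta,\gamma$, so they remain true after substituting values in $K$. We obtain an $A_K$-module, free over $K$, in which the monomials send one vector to distinct basis vectors. They are therefore independent in $A_K$.

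**Remark 3 (comparison with the Diamond Lemma proof).** Both proofs need the spanning argument of Step 2. For independence, the earlier proof checks the identity

$$f_1u-df_2=\beta\,(f_2d-uf_1)$$

between the two relators $f_1,f_2$ of (1), and notes that the words on the right precede $d^2u^2$ in a monomial order. That check is short, but it concerns a single word. The passage from that word to uniqueness of normal forms for all words is the Diamond Lemma. Its proof needs a well-founded induction over words and a case analysis of the relative positions of two reductions.

The present proof removes both the overlap check and the Diamond Lemma, and invokes no other theorem in their place. It never compares two reductions of a word. Independence is the single formula (2), in a module that the representation theory of these algebras requires in any case.

## References

[AK] S. Ariki and K. Koike, *A Hecke algebra of $(\mathbb Z/r\mathbb Z)\wr\mathfrak S_n$ and construction of its irreducible representations*, Adv. Math. 106 (1994), 216–243.

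[BR] G. Benkart and T. Roby, *Down-up algebras*, J. Algebra 209 (1998), 305–344; arXiv:math/9803159. Numbering follows the arXiv version.

[Be] G. M. Bergman, *The diamond lemma for ring theory*, Adv. Math. 29 (1978), 178–218.

[BCK] J. Brundan, J. Comes and J. R. Kujawa, *A basis theorem for the degenerate affine oriented Brauer–Clifford supercategory*, arXiv:1706.09999.

[CS] T. Cassidy and B. Shelton, *Basic properties of generalized down-up algebras*, J. Algebra 279 (2004), 402–421.

[GRWY] D. Grinberg, T. Roby, S. Wagner and M. Yin, *Monomial identities in the Weyl algebra*, arXiv:2405.20492.

[KMP] E. Kirkman, I. M. Musson and D. S. Passman, *Noetherian down-up algebras*, Proc. Amer. Math. Soc. 127 (1999), 3161–3167.

[T] X. Tang, *Down-up algebras defined over a polynomial base ring $\mathbb K[t_1,\dots,t_n]$*, arXiv:1403.6539.

[TY] R. Tuniyaz and G. Yunus, *Generalized down-up algebras revisited from a viewpoint of Gröbner basis theory*, arXiv:2201.03167.
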